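\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Bc}{\mathcal B}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\bf Dead cores and positivity for Schr\"odinger--Poisson--Slater equations with Hartree powers below two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mercuri, Moroz and Van Schaftingen asked whether the groundstates of
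$-\Delta u+(I_\alpha\star|u|^p)|u|^{p-2}u=|u|^{q-2}u$ in $\R^N$, which are positive for $p\ge2$, remain positive for $1<p<2$. We show that in general they do not. If $\alpha\ge N-2$, as for the Coulomb kernel, every groundstate with $p<2$ vanishes on an open set. We prove a compact support principle for superpositions of Hartree terms with a common scaling. It needs no sign or symmetry assumption, and for a single term its range of exponents is optimal. In the subscaled range we find the exact value of $q$ at which the support of a radial groundstate changes from a compact set to an infinite family of thin concentric shells. In the superscaled range, with $2\le\alpha<N-2$, we show that $p=1+\alpha/(N-2)$ is the exact threshold beyond which positive groundstates appear.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The zero-mass Schr\"odinger--Poisson--Slater equation
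\begin{equation}\label{sps3}
-\Delta u+\Big(\frac1{4\pi|x|}\star u^2\Big)u=|u|^{q-2}u\quad\text{in }\R^3
\end{equation}
describes static states in a mean-field model for electrons. The convolution is the electrostatic potential of the density $u^2$, and the power on the right is a local substitute for the exchange interaction. Ruiz \cite{Ruiz} found a positive radial solution for $18/7<q<3$, and Ianni and Ruiz \cite{IR} found a positive solution for $3<q<6$. Mercuri and Perera \cite{MeP} built a critical point theory on the scaling $u\mapsto t^2u(t\,\cdot)$, which preserves \eqref{sps3} when $q=3$. They called the ranges $q<3$ and $q>3$ subscaled and superscaled.

Mercuri, Moroz and Van Schaftingen \cite{MMV} considered the family
\begin{equation}\label{sps}
-\Delta u+\big(I_\alpha\star|u|^p\big)|u|^{p-2}u=\lambda|u|^{q-2}u\quad\text{in }\R^N,
\end{equation}
where $p,q>1$, $\lambda>0$, and $I_\alpha(x)=A_\alpha|x|^{\alpha-N}$ is the Riesz potential of order $\alpha\in(0,N)$. Set
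\[
\phi_u=I_\alpha\star|u|^p,\qquad D(u)=\int_{\R^N}\phi_u|u|^p,\qquad
\Ec(u)=\frac12\int_{\R^N}|\nabla u|^2+\frac1{2p}D(u).
\]
The Coulomb--Sobolev space $E$ consists of the weakly differentiable functions with $\Ec(u)<\infty$, and $E_\rad$ is its radial subspace. The relevant exponents are
\[
\gamma=\frac{\alpha+2}{2(p-1)},\qquad q_\gamma=2+\frac2\gamma,\qquad
q_\rad=p+\frac{(N-\alpha)(p+2)}{3N+\alpha-4},\qquad 2^*=\frac{2N}{N-2},
\]
with $2^*=\infty$ if $N\le2$. We normalize $\lambda=1$ unless $q=q_\gamma$, in which case $\lambda$ is an eigenvalue.

A \emph{groundstate} is a continuous solution $u\ge0$, $u\not\equiv0$, of \eqref{sps} that minimizes $\Ec$ among the functions in $E$ with the same $L^q$ norm. A \emph{radial groundstate} is defined in the same way within $E_\rad$. By \cite[Theorems 3 and 5]{MMV}, groundstates exist when $q$ lies strictly between $q_\gamma$ and $2^*$. For $N\ge2$, radial groundstates exist in this range and, if $\alpha>1$, in the larger range of $q$ strictly between $q_\rad$ and $2^*$. We call these the \emph{existence ranges}.

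The same theorems show that these solutions are positive when $p\ge2$. For $p<2$ the Hartree term is a sublinear absorption, and \cite[Section 1.5.3]{MMV} poses the following problem: \emph{are the groundstates still positive, or can they have dead cores, that is, regions where they vanish?} Later work on \eqref{sps} and its variants \cite{MMP,MP,Per} has produced many more solutions, but to our knowledge the problem has remained open.

For local equations, sublinear absorption leads to compact support by a classical theory \cite{Diaz,PS}. That theory does not apply directly here. The coefficient $\phi_u$ depends on the solution and tends to zero at infinity, and the right-hand side of \eqref{sps} may overcome the absorption arbitrarily far from the origin. We will see that each of these features changes the answer.

We state our compact support principle in the setting of Marinho and Perera \cite{MP}. They fix $\gamma>0$ and attach to each order $\beta$ the power
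\begin{equation}\label{pbeta}
p(\beta)=1+\frac{\beta+2}{2\gamma},
\end{equation}
so that all the Hartree terms in
\begin{equation}\label{sup}
-\Delta u+\int\big(I_\beta\star|u|^{p(\beta)}\big)|u|^{p(\beta)-2}u\,d\mu(\beta)=f(u)\quad\text{in }\R^N
\end{equation}
transform like the Laplacian under $u\mapsto t^\gamma u(t\,\cdot)$. In \cite{MP} this common scaling is used to construct minimax levels. We use it pointwise. If a solution has height $M$ on a ball of radius $\rho$, the whole superposition is controlled by the single number $M\rho^\gamma$. This yields a universal decay rate, which we then compare with the potential that the solution itself creates.

\medskip\noindent{\bf Standing assumptions for \eqref{sup}.}
\begin{enumerate}[label=$(A_{\arabic*})$]
\item\label{A1} $N\ge1$, $\gamma>0$, $0<a\le b<N$, and $\mu$ is a nonzero finite positive Borel measure on $[a,b]$.
\item\label{A2} $f\in C(\R)$, and there are $\Lambda>0$ and $q>1$ such that $tf(t)\le\Lambda|t|^q$ for small $|t|$.
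\end{enumerate}
For $w\ge0$ we write
\[
\Hc[w]=\int\big(I_\beta\star w^{p(\beta)}\big)w^{p(\beta)-1}\,d\mu(\beta).
\]
A \emph{decaying solution} of \eqref{sup} is a continuous function $u$ that tends to $0$ at infinity, has $\Hc[|u|]\in L^1_\loc$, and solves \eqref{sup} in the sense of distributions. We define
\begin{align*}
\Bc_1&=\{\beta\in[a,b]:\ p(\beta)<2,\ \gamma p(\beta)\ge N\},\\
\Bc_2&=\{\beta\in[a,b]:\ p(\beta)<2,\ (N-2)(p(\beta)-1)\le\beta\}.
\end{align*}
Our first result is a compact support principle.

\begin{theorem}\label{th1}
Assume \ref{A1}--\ref{A2}. A decaying solution $u$ of \eqref{sup} has compact support in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $q>q_\gamma$ and $\mu(\Bc_1\cup\Bc_2)>0$;
\item $q=q_\gamma$, $u$ is radial, $\mu((1,N))>0$ and $\mu(\Bc_1)>0$.
\end{enumerate}
\end{theorem}

If $\alpha\ge N-2$ and $1<p<2$, then $\gamma p>\alpha+2\ge N$. If $\alpha<N-2$, we set
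\[
p_*=\max\Big\{\frac{2N}{2N-2-\alpha},\ 1+\frac{\alpha}{N-2}\Big\}<2 .
\]

\begin{corollary}\label{cor1}
Let $1<p<2$, and assume that $\alpha\ge N-2$ or $p\le p_*$. If $q_\gamma<q<2^*$, then every weak solution $u\in E$ of \eqref{sps} has compact support. If $q=q_\gamma$, $\alpha>1$ and $\gamma p\ge N$, the same holds for every weak solution $u\in E_\rad$.
\end{corollary}

\begin{proof}
By Lemma \ref{reg} below, $u$ is a decaying solution of \eqref{sup} with $\mu=\delta_\alpha$. The condition on $p$ says that $\alpha\in\Bc_1\cup\Bc_2$, so Theorem \ref{th1} applies.
\end{proof}

In the subscaled range $q<q_\gamma$ the restriction $p\le p_*$ disappears, and the shape of the support is governed by another exponent,
\[
q_\#=p+\frac{(N-\alpha)(p+2)}{3N-\alpha-2},
\]
which is larger than $q_\rad$ when $\alpha>1$.

\begin{theorem}\label{th2}
Let $1<\alpha<N$, $1<p<2$, $(N-2)p<N+\alpha$ and $q_\rad<q<q_\gamma$. Let $u$ be a radial groundstate.
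\begin{enumerate}[label=(\roman*)]
\item If $q\ge q_\#$, then $u$ has compact support.
\item If $q<q_\#$, then $\int u^p=\infty$, and there is $K>1$ such that the following holds for all large $R$. The support of $u$ meets $\{R\le|x|\le KR\}$, and its intersection with $\{R\le|x|\le2R\}$ is covered by at most $K$ annuli centered at $0$ of width $KR^\vartheta$, where
\[
\vartheta=\frac{(\alpha-1)(q-2)}{4p+2-3q}<1.
\]
In particular, the support consists of infinitely many concentric pieces separated by annuli on which $u$ vanishes.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor2}
Let $1<p<2$ and $\gamma p\ge N$. Throughout the existence ranges, every groundstate and every radial groundstate vanishes on a nonempty open set. In particular, if $\alpha\ge N-2$, the solutions of \cite[Theorems 3 and 5]{MMV} are positive if and only if $p\ge2$.
\end{corollary}

\begin{proof}
We have $\gamma>N/2$, so $q_\gamma<2^*$ and $(N-2)p<N+\alpha$. Corollary \ref{cor1} covers $q\ge q_\gamma$, and Theorem \ref{th2} covers $q<q_\gamma$.
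\end{proof}

When $\alpha<N-2$, positivity can survive below $p=2$. Let
\[
p^*=1+\frac{\max\{\alpha,\,1+\alpha/2\}}{N-2},
\]
and note that $p^*=p_*$ for $2\le\alpha<N-2$.

\begin{theorem}\label{th3}
Let $N\ge3$, $p^*<p<2$ and $(N-2)p\ne N+\alpha$. If $q$ lies strictly between $q_\gamma$ and $2^*$ and is sufficiently close to $2^*$, then every groundstate and every radial groundstate is positive in $\R^N$.
\end{theorem}

\begin{remark}[Sharpness and remaining cases]
For a single Hartree term with $p<2$, the condition on $\mu$ in Theorem \ref{th1}\,(i) is also necessary (Proposition \ref{sharp}). For $2\le\alpha<N-2$, Theorem \ref{th3} shows that it is optimal even among the groundstates of \eqref{sps}.

For $p>p^*$, Theorems \ref{th2} and \ref{th3} show that positivity can depend on $q$. We do not locate this transition. Nor do we decide the positivity of superscaled groundstates in the window $p_*<p\le p^*$, which is nonempty only for $\alpha<2$, or of radial groundstates with $q=q_\gamma$ and $\gamma p<N$.
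\end{remark}

\begin{remark}[Nonuniqueness]
In case (ii) of Theorem \ref{th2}, changing the sign of $u$ on any collection of shells preserves both $\Ec(u)$ and $\|u\|_q$. The radial minimization problem therefore has uncountably many minimizers. So the uniqueness asked about in \cite[Section 1.5.2]{MMV} can hold in general only among nonnegative functions.
\end{remark}

\begin{example}[The Coulomb kernel]
Let $N=3$, $\alpha=2$ and $1<p<2$. Radial groundstates exist for $(8p+2)/7<q<6$. They consist of infinitely many shells if $q<(6p+2)/5$ and have compact support otherwise. Groundstates exist for $p+1<q<6$, and all of them have compact support.
\end{example}

\begin{example}[A continuum of Hartree terms]
The radial solutions and eigenfunctions constructed in \cite{MP} are decaying solutions of \eqref{sup}, by \cite[Section 4.3]{MP} and the decay of radial functions in $\mathcal D^{1,2}(\R^N)$. In that paper \ref{A2} holds with $q=q_\gamma$, and $\mu((1,N))>0$ is assumed. Hence all these solutions have compact support as soon as $\mu(\Bc_1)>0$. This is the case if $N=4$, $\mu$ is Lebesgue measure on $[1,2]$ and $\gamma>2$.
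\end{example}

Besides the scaling of \cite{MeP,MP}, we use several known devices. The barrier in Lemma \ref{dead} is the classical one \cite{Diaz,PS}. Proposition \ref{decay} is a nonlocal bound of Keller--Osserman type \cite{Keller,Oss}, obtained by a standard point selection argument (cf.\ \cite{PQS}). Thin shells were used as test functions in \cite{Ruiz,MMV} to show that $q_\rad$ is optimal for the radial embedding. Comparing groundstates with the Aubin--Talenti function near the Sobolev exponent is also a familiar strategy; see, for instance, \cite{MM}.

\section{Scaling and local estimates}

In this section we assume \ref{A1}. Differential inequalities are understood in the sense of distributions, and $c,C$ denote positive constants that may change from line to line. The constants $A_\beta$ are bounded above and away from zero on $[a,b]$. The relation \eqref{pbeta} enters through the identities
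\begin{equation}\label{match}
\rho^{\beta+2}M^{2p(\beta)-2}=(M\rho^\gamma)^{2p(\beta)-2},\qquad
\beta+2+\gamma(2-p(\beta))=\gamma p(\beta).
\end{equation}

\subsection{Estimates in a ball}

\begin{lemma}\label{local}
Let $K\ge1$ and $\eps>0$. Let $w\ge0$ be continuous on $\R^N$, with $\Hc[w]\in L^1_\loc$ and $M:=w(y)>0$. Suppose that
\[
w\le KM\quad\text{and}\quad-\Delta w+\eps\Hc[w]\le KM\rho^{-2}\qquad\text{in }B_\rho(y).
\]
Let $G=\{x\in B_{\rho/2}(y):w(x)\ge M/4\}$. Then, with constants depending only on $N,K,\gamma,a,b$:
\begin{enumerate}[label=(\roman*)]
\item $|G|\ge c\rho^N$ and $\eps\int_G\Hc[w]\le CM\rho^{N-2}$;
\item $\eps\int(M\rho^\gamma)^{2p(\beta)-2}\,d\mu\le C$;
\item if $N\ge2$, $w$ is radial and $\rho\le|y|/2$, then the union $\widehat G$ of all rotations of $G$ satisfies $|\widehat G|\ge c|y|^{N-1}\rho$, and
\[
\eps\int\Big(\frac{|y|}{\rho}\Big)^{\beta-1}(M\rho^\gamma)^{2p(\beta)-2}\,d\mu\le C .
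\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $w+KM|x-y|^2/(2N\rho^2)$ is subharmonic in $B_\rho(y)$. So the mean of $w$ over $B=B_{\rho/(2\sqrt K)}(y)$ is at least $M/2$. Since $w\le KM$, this gives $|G|\ge|B|/(4K)$. Testing the inequality with a cut-off function equal to $1$ on $B_{\rho/2}(y)$ completes the proof of (i).

On $G$ we have $I_\beta\star w^{p(\beta)}\ge c\rho^{\beta-N}M^{p(\beta)}|G|\ge c\rho^\beta M^{p(\beta)}$. Inserting this in (i) and using \eqref{match} gives (ii).

In case (iii), each sphere centered at $0$ meets $B_{\rho/2}(y)$ in a set of area at most $C\rho^{N-1}$. Hence the set $\{|x|:x\in G\}$ has measure at least $c\rho$, which gives the bound on $|\widehat G|$. As $w\ge M/4$ on $\widehat G\subset B_{2|y|}$, we get $I_\beta\star w^{p(\beta)}\ge c|y|^{\beta-1}\rho M^{p(\beta)}$ on $G$. We conclude as in (ii).
\end{proof}

\begin{lemma}\label{select}
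Let $w\ge0$ be continuous, $w(x)>0$ and $R,\kappa>0$. There are a point $y$ and a number $d\in(0,R]$ such that $B_d(y)\subset B_R(x)$ and $M=w(y)$ satisfies
\[
M\ge w(x),\qquad Md^\kappa\ge w(x)R^\kappa,\qquad w\le2^\kappa M\ \text{ in }B_{d/2}(y).
\]
\end{lemma}

\begin{proof}
Let $y$ maximize $(R-|z-x|)^\kappa w(z)$ over $z\in\overline{B_R(x)}$, and take $d=R-|y-x|$.
\end{proof}

\begin{lemma}\label{dead}
Let $1<p<2$, $k=2/(2-p)$ and $\omega,S>0$. Suppose that $w$ is continuous on $\overline{B_\rho(x_0)}$, that $0\le w\le S$, and that $-\Delta w+\omega w^{p-1}\le0$ in $B_\rho(x_0)$. If $\omega\rho^2\ge k(k+N-2)S^{2-p}$, then $w(x_0)=0$.
\end{lemma}

\begin{proof}
The function $z=S(|x-x_0|/\rho)^k$ satisfies
\[
\Delta z=k(k+N-2)S^{2-p}\rho^{-2}z^{p-1}\le\omega z^{p-1},
\]
and $z\ge w$ on $\partial B_\rho(x_0)$. On the open set $\{w>z\}$ the difference $w-z$ is subharmonic, and it vanishes on the boundary. This set is therefore empty.
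\end{proof}

\subsection{Decay at infinity}

For a single term with $\alpha>1$ and $q\le q_\gamma$ we set
\begin{equation}\label{tau}
\tau=\frac{2(\alpha-1)}{4p+2-3q}.
\end{equation}
At $q=q_\gamma$ the denominator equals $4(p-1)(\alpha-1)/(\alpha+2)$, so that $\tau=\gamma$. Hence $0<\tau<\gamma$ for $q<q_\gamma$.

\begin{proposition}\label{decay}
Let $w\ge0$ be continuous on $\R^N$, with $\Hc[w]\in L^1_\loc$, and suppose that
\begin{equation}\label{sub}
-\Delta w+\Hc[w]\le\Lambda w^{q-1}\quad\text{outside a ball.}
\end{equation}
Then the following estimates hold for large $|x|$.
\begin{enumerate}[label=(\roman*)]
\item If $q>q_\gamma$ and $w\to0$ at infinity, then $w(x)\le C|x|^{-\gamma}$.
\item If $q=q_\gamma$, $w$ is radial and $\mu((1,N))>0$, then $w(x)\le C|x|^{-\gamma}$.
\item If $1<q<q_\gamma$, $w$ is radial and $\mu=\delta_\alpha$ with $\alpha>1$, then $w(x)\le C|x|^{-\tau}$.
\end{enumerate}
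\end{proposition}

\begin{proof}
Let $|x|$ be large and $w(x)>0$. Apply Lemma \ref{select} with $R=|x|/2$, taking $\kappa=\gamma$ in cases (i) and (ii) and $\kappa=3/(2p-2)$ in case (iii). Put
\[
\rho=\min\{d/2,\ M^{1-q/2}\}.
\]
Then $|y|\ge|x|/2$ and $\rho\le|y|/2$. In $B_\rho(y)$ we have $\Lambda w^{q-1}\le CM^{q-1}\le CM\rho^{-2}$. Thus Lemma \ref{local} applies with $\eps=1$ and with $K$ independent of $x$.

(i) Lemma \ref{local}\,(ii) gives $M\rho^\gamma\le C$. If $\rho=M^{1-q/2}$, this reads $M^{-\gamma(q-q_\gamma)/2}\le C$, which is false for large $|x|$ because $M\to0$. So $\rho=d/2$, and $w(x)R^\gamma\le Md^\gamma\le C$.

(ii) Now $M^{1-q/2}=M^{-1/\gamma}$. If $\rho=d/2$, then $w(x)R^\gamma\le Md^\gamma\le2^\gamma$. Otherwise $M\rho^\gamma=1$, and Lemma \ref{local}\,(iii) gives $\int(|y|/\rho)^{\beta-1}d\mu\le C$. Since $\mu((1,N))>0$, it follows that $|y|\le C\rho$. Hence $w(x)\le M=\rho^{-\gamma}\le C|x|^{-\gamma}$.

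(iii) Lemma \ref{local}\,(iii) gives $|y|^{\alpha-1}\rho^3M^{2p-2}\le C$. If $\rho=M^{1-q/2}$, this yields $w(x)\le M\le C|x|^{-\tau}$. If $\rho=d/2$, it yields $Md^\kappa\le C|x|^{-(\alpha-1)/(2p-2)}$, and so $w(x)\le C|x|^{-\gamma}\le C|x|^{-\tau}$.
\end{proof}

\section{Groundstates in Coulomb--Sobolev spaces}

This section concerns the single-term equation \eqref{sps}. We recall two results of \cite{MMV}. Suppose that $(N-2)p\ne N+\alpha$ and that $q<\infty$ lies between $q_\gamma$ and $2^*$, endpoints included. By \cite[Theorem 1]{MMV},
\begin{equation}\label{GN}
S_q\|v\|_q\le\|\nabla v\|_2^{\theta}\,D(v)^{\frac{1-\theta}{2p}}\quad(v\in E),\qquad
\frac1q=\theta\Big(\frac12-\frac1N\Big)+(1-\theta)\frac{N+\alpha}{2Np},
\end{equation}
for some $S_q>0$. If $\alpha>1$ and $q$ lies strictly between $q_\rad$ and $2^*$, then $E_\rad$ embeds continuously in $L^q(\R^N)$ \cite[Theorem 4]{MMV}.

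\begin{lemma}\label{reg}
Let $1<q<2^*$, and let $u\in E\cap L^q(\R^N)$ be a weak solution of \eqref{sps}. Then $\phi_u$ is locally bounded and $u\in C^1(\R^N)$. If $q\ge2$, then $u\to0$ at infinity.
\end{lemma}

\begin{proof}
Let $w=|u|\not\equiv0$. Since $D(u)<\infty$, the potential $\phi_u$ is finite at some point. Hence $\int(1+|y|)^{\alpha-N}w^p\,dy<\infty$ and $\phi_u\in L^1_\loc$. So $\phi_uw^{p-1}\le\phi_u+\phi_uw^p$ is locally integrable, and Kato's inequality \cite{Kato} gives $-\Delta w\le\lambda w^{q-1}$.

If $q<2$, the right-hand side is at most $\lambda(1+w)$. If $q\ge2$, then $w^{q-2}$ is bounded in $L^r(B_2(x))$, uniformly in $x$, for some $r>\max\{1,N/2\}$. In both cases Moser's estimate for subsolutions \cite[Chapter 8]{GT} shows that $w$ is locally bounded. For $q\ge2$ it gives $\sup_{B_1(x)}w\le C\|w\|_{L^q(B_2(x))}$, which tends to $0$ as $|x|\to\infty$. Consequently $\phi_u$ and $\Delta u$ are locally bounded, and $u\in C^1$.
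\end{proof}

\begin{lemma}\label{min}
\begin{enumerate}[label=(\roman*)]
\item If $q$ lies strictly between $q_\gamma$ and $2^*$, then groundstates are optimizers of \eqref{GN} in $E$, and radial groundstates are optimizers in $E_\rad$.
\item Under the assumptions of Theorem \ref{th2}, a radial groundstate is a global minimizer on $E_\rad$ of
\[
\Jc(v)=\Ec(v)-\frac1q\int_{\R^N}|v|^q .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The dilations $v\mapsto t^{N/q}v(t\,\cdot)$ preserve $\|v\|_q$. They multiply $\|\nabla v\|_2^2$ and $D(v)$ by powers of $t$ whose exponents have opposite signs. The minimum of $\Ec$ along such an orbit is a fixed increasing function of the right-hand side of \eqref{GN}, and (i) follows.

(ii) Let $v_t=t^\gamma v(t\,\cdot)$ and $s=2\gamma+2-N$. Then $s>0$ and
\[
\Ec(v_t)=t^s\Ec(v),\qquad\|v_t\|_q^q=t^{\gamma q-N}\|v\|_q^q .
\]
Letting $t\to0$ and using the radial embedding, we see that $\gamma q>N$. Since $q<q_\gamma$, we also have $\gamma q-N<s$. So the minimum of $\Ec$ on $\{v\in E_\rad:\|v\|_q^q=m\}$ equals $c_0m^{k}$, with $c_0>0$ and $k=s/(\gamma q-N)>1$.

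Thus $\Jc(v)\ge j(\|v\|_q^q)$, where $j(m)=c_0m^k-m/q$ is convex, and equality holds for a radial groundstate $u$. The function $t\mapsto\Jc(tu)-j(t^q\|u\|_q^q)$ has a minimum at $t=1$, and $\frac{d}{dt}\Jc(tu)$ vanishes there because $u$ is a solution. Hence $j'(\|u\|_q^q)=0$, and $\Jc(u)=\min j$.
\end{proof}

\begin{lemma}\label{radpot}
Let $1<\alpha<N$ and let $v$ be radial. Then $c\,\Theta_v(|x|)\le\phi_v(x)\le C\,\Theta_v(|x|)$, where
\[
\Theta_v(r)=\int_{\R^N}\max\{r,|y|\}^{\alpha-N}|v(y)|^p\,dy .
\]
\end{lemma}

\begin{proof}
For unit vectors $e,\omega$ and $t\in[0,1]$ we have $\frac12|e-\omega|\le|e-t\omega|\le2$. The function $|e-\omega|^{\alpha-N}$ is integrable on the unit sphere because $\alpha>1$. So the mean of $|x-y|^{\alpha-N}$ over the sphere $|x|=r$ is comparable to $\max\{r,|y|\}^{\alpha-N}$.
\end{proof}

\section{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}

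\subsection{The compact support principle}

\begin{proof}[Proof of Theorem \ref{th1}]
By Kato's inequality and \ref{A2}, $w=|u|$ satisfies \eqref{sub}. Proposition \ref{decay} gives $w\le C|x|^{-\gamma}$, and therefore
\begin{equation}\label{pot}
\Lambda w^{q-2}\le C|x|^{-2-\delta}\quad\text{for large }|x|,\qquad\delta:=\gamma(q-q_\gamma)\ge0 .
\end{equation}

\emph{Step 1: two cases.} If $N\le2$, then $\Bc_2\subset\Bc_1$. So we can choose a compact set $J$ with $\mu(J)>0$ for which one of the following holds:
\[
\text{(I)}\ \ J\subset\Bc_1;\qquad\qquad\text{(II)}\ \ J\subset\Bc_2,\ \ N\ge3,\ \ \delta>0 .
\]
Let $\bar p=\max_Jp<2$. Put $\sigma=\gamma$ in case (I) and $\sigma=N-2$ in case (II). We claim that
\begin{equation}\label{sigma}
w\le C|x|^{-\sigma}\quad\text{for large }|x|.
\end{equation}
Only case (II) needs a proof. Fix $0<\delta'<\min\{\delta,1\}$. Outside a large ball, the functions
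\[
z_1=|x|^{2-N}-|x|^{2-N-\delta'},\qquad z_2=1+|x|^{-\delta'}
\]
are positive supersolutions of the operator $-\Delta-C|x|^{-2-\delta}$, and $w$ is a subsolution by \eqref{pot}. The existence of a positive supersolution implies the maximum principle on annuli. Since $w\to0$ at infinity, we get $w\le C'z_1+\eta z_2$ for every $\eta>0$, with $C'$ independent of $\eta$. This proves \eqref{sigma}.

By \eqref{match} and the definitions of $\Bc_1$ and $\Bc_2$, the exponent
\[
e(\beta):=\beta+2-N+\sigma(2-p(\beta))=
\begin{cases}\gamma p(\beta)-N&\text{in case (I)},\\ \beta-(N-2)(p(\beta)-1)&\text{in case (II)}\end{cases}
\]
is nonnegative on $J$.

\emph{Step 2: where $w$ is not zero, it saturates \eqref{sigma}.} Suppose that the support of $w$ is unbounded. Choose points $x_j$ with $w(x_j)>0$ such that $r_j=|x_j|$ satisfies $r_{j+1}\ge4r_j$ and $r_1$ is large. Let $S_j$ be the maximum of $w$ on the closed ball $B_j$ of center $x_j$ and radius $r_j/4$. Put
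\[
m_\beta(r)=\int_{B_r(0)}w^{p(\beta)},\qquad
\Omega_j=\int_Jr_j^{\beta+2-N}m_\beta(r_j)\,S_j^{p(\beta)-2}\,d\mu(\beta).
\]
Since $w\not\equiv0$, we have $m_\beta(r_j)\ge c$ uniformly in $\beta$ and $j$. For $\beta\in J$ the following hold on $B_j$:
\[
I_\beta\star w^{p(\beta)}\ge cr_j^{\beta-N}m_\beta(r_j),\qquad
w^{p(\beta)-1}\ge S_j^{p(\beta)-\bar p}w^{\bar p-1},\qquad
w\le S_j^{2-\bar p}w^{\bar p-1}.
\]
Together with \eqref{sub} and \eqref{pot}, these inequalities give
\[
-\Delta w+(c\,\Omega_j-C)\,r_j^{-2}S_j^{2-\bar p}\,w^{\bar p-1}\le0\quad\text{in }B_j .
\]
As $w(x_j)>0$, Lemma \ref{dead} forces $\Omega_j\le C$.

Write $S_j=t_jr_j^{-\sigma}$, so that $t_j\le C$ by \eqref{sigma}. Then
\[
C\ge\Omega_j=\int_Jr_j^{e(\beta)}m_\beta(r_j)\,t_j^{p(\beta)-2}\,d\mu
\ge c\,t_j^{\bar p-2}\int_Jr_j^{e(\beta)}m_\beta(r_j)\,d\mu .
\]
Since $e\ge0$ on $J$ and $\bar p<2$, we conclude that
\begin{equation}\label{two}
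t_j\ge c,\qquad\int_Jr_j^{e(\beta)}m_\beta(r_j)\,d\mu\le C .
\end{equation}
By \eqref{pot}, \eqref{sigma} and \eqref{two}, Lemma \ref{local} applies at a maximum point of $w$ in $B_j$, with $\rho=r_j/4$ and $K$ independent of $j$. It provides pairwise disjoint sets $G_j\subset\{r_j/2\le|x|\le3r_j/2\}$ such that
\[
|G_j|\ge cr_j^N,\qquad w\ge cr_j^{-\sigma}\ \text{ on }G_j .
\]

\emph{Step 3: conclusion.} In case (I) we have $\int_{G_j}w^{p(\beta)}\ge cr_j^{-e(\beta)}$. Hence, for $\beta\in J$,
\[
r_{n+1}^{e(\beta)}\,m_\beta(r_{n+1})\ge c\sum_{j\le n}(r_{n+1}/r_j)^{e(\beta)}\ge cn ,
\]
which contradicts \eqref{two} for large $n$.

In case (II) we have $I_\beta\star w^{p(\beta)}\ge cr_j^{\beta-N}$ on $G_j$, and so
\[
\int_{G_j}\Hc[w]\ge c\int_Jr_j^{e(\beta)}\,d\mu\ge c\quad\text{for all }j .
\]
On the other hand, fix a large $R_1$. Test \eqref{sub} with a cut-off function that equals $1$ for $2R_1\le|x|\le R$ and is supported in $R_1<|x|<2R$. By \eqref{pot} and \eqref{sigma},
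\[
\int_{2R_1\le|x|\le R}\Hc[w]\le C+CR^{-2}\int_{R\le|x|\le2R}w+C\int_{|x|\ge R_1}|x|^{-N-\delta}\,dx\le C
\]
for all large $R$. This is again a contradiction.
\end{proof}

\subsection{Shells in the subscaled range}

\begin{proof}[Proof of Theorem \ref{th2}]
Note that $q>q_\rad>p$. With $\tau$ as in \eqref{tau} and $R$ large, define
\[
M=R^{-\tau},\qquad h=M^{1-q/2}=R^\vartheta,\qquad\nu=N-\alpha-\tau(q-p).
\]
These will turn out to be the height of a shell at radius $R$, its width, and the exponent of its mass. From \eqref{tau} we obtain
\begin{equation}\label{ids}
M^2h^{-2}=M^q,\qquad R^{N-1}hM^p=R^{N-\alpha}M^{q-p}=R^\nu .
\end{equation}
We have $\vartheta=\tau(q-2)/2<1$ because $0<\tau<\gamma$ and $q<q_\gamma$, so $h=o(R)$. A direct computation shows that $\nu>0$ if and only if $q<q_\#$.

Write $\Theta=\Theta_u$ and $\mathcal A_R=\{R/2\le|x|\le4R\}$. By Proposition \ref{decay}\,(iii) and Lemma \ref{radpot},
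\begin{equation}\label{annulus}
u\le CM\ \text{ and }\ c\,\Theta(R)\le\phi_u\le C\,\Theta(R)\ \text{ in }\mathcal A_R,\qquad
\int_{B_{4R}}u^p\le CR^{N-\alpha}\Theta(R).
\end{equation}

\emph{Step 1: a lower bound for the potential.} We claim that
\begin{equation}\label{lower}
\Theta(R)\ge cM^{q-p}\quad\text{for all large }R .
\end{equation}
Let $\zeta\not\equiv0$ be a Lipschitz function supported in $[0,1]$ with $0\le\zeta\le1$. For $\delta\in(0,1)$ put
\[
L=\delta^{(2+q-4p)/4},\qquad v(x)=\delta M\,\zeta\Big(\frac{|x|-R}{Lh}\Big),\qquad V=LhR^{N-1}.
\]
For fixed $\delta$ and large $R$ we have $Lh\le R$. Then \eqref{ids} and Lemma \ref{radpot} give
\[
\|\nabla v\|_2^2\le C\delta^2L^{-2}M^qV,\qquad D(v)\le C\delta^{2p}LM^qV,\qquad\|v\|_q^q\ge c\,\delta^qM^qV,
\]
with constants independent of $\delta$. With $k=2p+1-3q/2>0$ we have $\delta^2L^{-2}=\delta^{q+k}$ and $\delta^{2p}L=\delta^{q+k/2}$. So we can fix $\delta$ small, independently of $R$, and obtain
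\[
\Jc(v)\le-cM^{q-p}R^\nu .
\]

We compare $u$ with $\tilde u=\max\{u,v\}\in E_\rad$, which satisfies
\[
|\nabla\tilde u|^2\le|\nabla u|^2+|\nabla v|^2,\qquad\tilde u^p\le u^p+v^p,\qquad\tilde u^q=u^q+v^q-\min\{u,v\}^q .
\]
By Lemma \ref{min}\,(ii),
\[
0\le\Jc(\tilde u)-\Jc(u)\le\Jc(v)+\frac1p\int\phi_uv^p+\frac1q\int\min\{u,v\}^q .
\]
By \eqref{ids} and \eqref{annulus},
\[
\int\phi_uv^p\le CR^\nu\Theta(R),\qquad
\int\min\{u,v\}^q\le M^{q-p}\int_{B_{2R}}u^p\le CR^\nu\Theta(R).
\]
This proves \eqref{lower}.

\emph{Step 2: the support stays near the points where $u$ is large.} By \eqref{annulus} and \eqref{lower}, there is $c_0>0$ such that $\phi_u\ge2c_0M^{q-p}$ in $\mathcal A_R$. Let $\eta=c_0^{1/(q-p)}$. Call a radius $r\in[3R/4,3R]$ \emph{active} if $u(r)\ge\eta M$.

Let $R\le|x|\le2R$, and suppose that no active radius lies within distance $L_1h$ of $|x|$. Here $L_1$ is a constant to be chosen, and $R$ is so large that $L_1h\le R/4$. In $B_{L_1h}(x)$ we then have $u\le\eta M$, hence $u^{q-p}\le c_0M^{q-p}$ and
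\[
-\Delta u+c_0M^{q-p}u^{p-1}\le0 .
\]
Since $M^{q-p}h^2=M^{2-p}$, Lemma \ref{dead} gives $u(x)=0$ if $L_1$ is large enough, independently of $R$.

\emph{Step 3: there are few active radii.} Let $r$ be active and $|y|=r$. By \eqref{ids} and \eqref{annulus}, Lemma \ref{local} applies at $y$ with $\rho=h$ and with $K$ independent of $R$. Its part (i) gives $\Theta(R)M^{p-1}h^N\le CMh^{N-2}$, that is, $\Theta(R)\le CM^{q-p}$. Combining this with \eqref{annulus}, and using the bound on $|\widehat G|$ in part (iii), we find
\begin{equation}\label{mass}
\int_{B_{4R}}u^p\le CR^\nu,\qquad\int_{||x|-r|<h}u^p\ge cR^\nu .
\end{equation}
So any set of active radii with mutual distances at least $2h$ has at most $C$ elements. By Step 2, the support of $u$ in $\{R\le|x|\le2R\}$ is covered by at most $C$ annuli of width $Ch$. Moreover, if $u$ is not identically zero in $\{R\le|x|\le2R\}$, then there is an active radius and \eqref{mass} holds.

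\emph{Step 4: conclusion.} Let $q\ge q_\#$, so that $\nu\le0$. If the support were unbounded, there would be radii $R_j$ with $R_{j+1}\ge8R_j$ at which \eqref{mass} holds. Then
\[
CR_n^\nu\ge\int_{B_{4R_n}}u^p\ge c\sum_{j\le n}R_j^\nu\ge cnR_n^\nu ,
\]
which is false for large $n$. This proves (i).

Now let $q<q_\#$, so that $\nu>0$. By \eqref{ids} and \eqref{lower},
\begin{equation}\label{last}
\int_{\R^N}u^p\ge R^{N-\alpha}\Theta(R)\ge cR^\nu ,
\end{equation}
and hence $\int u^p=\infty$. By Step 3, the integral of $u^p$ over $\{r\le|x|\le2r\}$ is at most $Cr^\nu$ for all large $r$. Suppose that $u=0$ on $\{R/K\le|x|\le KR\}$. Since $\nu+\alpha-N=-\tau(q-p)<0$, summing over dyadic annuli gives
\[
R^{N-\alpha}\Theta(R)\le C\big(1+K^{-\nu}R^\nu+K^{-\tau(q-p)}R^\nu\big),
\]
with $C$ independent of $K$ and $R$. If $K$ is a large constant, this contradicts \eqref{last} for all large $R$. Together with Step 3, and after enlarging $K$, this proves (ii).
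\end{proof}

\subsection{Positivity near the Sobolev exponent}

Let $U>0$ be an Aubin--Talenti function with $\|\nabla U\|_2=1$. We use the following theorem of Lions \cite{Lions}. If $u_n\ge0$, $\|\nabla u_n\|_2=1$ and $\|u_n\|_{2^*}\to\|U\|_{2^*}$, then a subsequence converges to $U$ in $\mathcal D^{1,2}(\R^N)$ after suitable transformations $u\mapsto t^{(N-2)/2}u(t\,\cdot+x_0)$.

\begin{proof}[Proof of Theorem \ref{th3}]
Let $q_n\to2^*$, with $q_n$ strictly between $q_\gamma$ and $2^*$. Let $u_n$ be corresponding groundstates, or corresponding radial groundstates. It suffices to show that $u_n>0$ along a subsequence.

We write $q=q_n$ and $\theta=\theta(q_n)$, and denote by $S_q$ the best constant in \eqref{GN} in the class under consideration. Note that $\theta<1$ and that $1-\theta$ is comparable to $|2^*-q|$. By Lemma \ref{min}\,(i), $u_n$ is an optimizer. This property, and positivity, are preserved by dilations and by multiplication by positive constants. We also allow translations, moving the center of symmetry in the radial case.

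\emph{Step 1: normalization.} Since $p>p^*$, we have $2(N-2)p>N+\alpha$. So $U\in L^{2Np/(N+\alpha)}$, and $D(U)<\infty$ by the Hardy--Littlewood--Sobolev inequality. Testing \eqref{GN} with $U$ gives $\limsup S_q\le1/\|U\|_{2^*}$.

As $(N-2)p\ne N+\alpha$, we may first arrange that $\|\nabla u_n\|_2=D(u_n)=1$. Then $\|u_n\|_q=1/S_q$, and $\|u_n\|_{q_\gamma}\le C$ by \eqref{GN}. H\"older's inequality gives $\liminf\|u_n\|_{2^*}\ge\|U\|_{2^*}$, and the reverse bound is Sobolev's inequality. By Lions' theorem, after rescaling again we may assume that
\[
\|\nabla u_n\|_2=1,\qquad u_n\to U\ \text{ in }\mathcal D^{1,2}(\R^N)\text{ and a.e.}
\]
Now $D(u_n)$ need not equal $1$, but $D(u_n)\ge c$ and $\|u_n\|_q\ge c$ by Fatou's lemma. The Euler--Lagrange equation of \eqref{GN} reads
\begin{equation}\label{EL}
-\Delta u_n+\eps_n\phi_{u_n}u_n^{p-1}=\Lambda_nu_n^{q-1},\qquad
\eps_n=\frac{1-\theta}{\theta D(u_n)}\to0,\qquad\Lambda_n=\frac1{\theta\|u_n\|_q^q}\le C .
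\end{equation}

We claim that $\eps_n$ is not too small:
\begin{equation}\label{epsn}
\eps_n^{|2^*-q|}\ge c .
\end{equation}
For $k\in(0,1)$ let $v_1=\min\{u_n,k\}$ and $v_2=(u_n-1/k)^+$. Since $D(v_i)\le D(u_n)$ and $u_n$ is an optimizer, \eqref{GN} gives $\|v_i\|_q\le\|\nabla v_i\|_2^\theta\|u_n\|_q$. Because $u_n\to U$ in $\mathcal D^{1,2}$, the norms $\|\nabla v_i\|_2$ are as small as we wish if $k$ is small and $n$ is large. Integrating the pointwise inequality $u_n^q\le v_1^q+2^qv_2^q+C_ku_n^{2^*}$, we get
\[
\|u_n\|_q^q\le\tfrac12\|u_n\|_q^q+C .
\]
Hence $D(u_n)^{1-\theta}=(S_q\|u_n\|_q)^{2p}\le C$. As $(1-\theta)^{1-\theta}\to1$, this proves \eqref{epsn}.

\emph{Step 2: a lower bound for the local $L^{2^*}$ norm.} We claim that for each $\delta\in(0,1)$ there is $c_\delta>0$ such that, for all large $n$, all $x$ and all $R>0$,
\begin{equation}\label{gap}
R^2u_n(x)^{q-2}\ge\delta\quad\Longrightarrow\quad\int_{B_R(x)}u_n^{2^*}\ge c_\delta .
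\end{equation}
Apply Lemma \ref{select} with $\kappa=2/(q-2)$. Then $M^{q-2}d^2\ge\delta$, so that $\rho:=\frac12\sqrt\delta\,M^{1-q/2}\le d/2$. By \eqref{EL}, Lemma \ref{local} applies with $\eps=\eps_n$ and with $K$ independent of $n$. Its parts (i) and (ii) give
\[
\int_{B_R(x)}u_n^{2^*}\ge cM^{2^*}\rho^N\ge c_\delta M^{\frac N2(2^*-q)},\qquad
\eps_nM^{\frac{\alpha+2}2(q_\gamma-q)}\le C_\delta .
\]
The numbers $2^*-q$ and $q_\gamma-q$ have opposite signs, and the second one stays away from zero. So the last inequality and \eqref{epsn} imply $M^{2^*-q}\ge c_\delta$. This proves \eqref{gap}.

\emph{Step 3: uniform decay.} The sequence $u_n^{2^*}$ converges in $L^1(\R^N)$. Using \eqref{gap} with a small fixed $R$, we see that $u_n$ is uniformly bounded. Using it with $R=|x|/2$, we get $u_n^{q-2}\le4\delta|x|^{-2}$ outside a ball that depends on $\delta$ but not on $n$.

The condition $p>p^*$ is exactly what allows us to choose $\ell$ with
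\[
\alpha+2+(N-2)(2-p)<\ell<\min\{N,(N-2)p\}.
\]
Fix $\sigma_1\in(\frac{N-2}2,N-2)$ with $\sigma_1p\ge\ell$, and let $H=\sigma_1(N-2-\sigma_1)$, so that $0<H<(N-2)^2/4$. Taking $\delta$ small, we obtain $-\Delta u_n\le H|x|^{-2}u_n$ for $|x|\ge R_1$, with $R_1$ independent of $n$.

The function $z=C|x|^{-\sigma_1}$ solves $-\Delta z=H|x|^{-2}z$, and it exceeds every $u_n$ on $|x|=R_1$ if $C$ is large. Testing with $(u_n-z)^+$ on $|x|>R_1$ and using Hardy's inequality gives $u_n\le z$ there. Therefore $u_n^p\le C(1+|x|)^{-\ell}$. Since $\alpha<\ell<N$, it follows that
\begin{equation}\label{phibound}
\phi_{u_n}\le C(1+|x|)^{\alpha-\ell}.
\end{equation}

\emph{Step 4: a positive barrier.} By \eqref{EL} and \eqref{phibound}, both $u_n$ and $\Delta u_n$ are uniformly bounded. Hence $u_n\to U$ locally uniformly, and $u_n\ge c_1>0$ on $\overline{B_1}$ for large $n$. Let
\[
\sigma_2=\frac{\ell-\alpha-2}{2-p}>N-2,\qquad z=c_1|x|^{-\sigma_2}.
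\]
Since $\eps_n\to0$, the bound \eqref{phibound} shows that for large $n$ and $|x|>1$,
\[
\Delta z=\sigma_2(\sigma_2+2-N)\,c_1^{2-p}\,|x|^{\alpha-\ell}z^{p-1}\ge\eps_n\phi_{u_n}z^{p-1}.
\]
On the other hand, $\Delta u_n\le\eps_n\phi_{u_n}u_n^{p-1}$. So $z-u_n$ is subharmonic on the open set $\{|x|>1,\ z>u_n\}$. It vanishes on the boundary of this set and tends to $0$ at infinity, so the set is empty. Thus $u_n>0$ in $\R^N$.
\end{proof}

\section{Appendix: optimality of the compact support criterion}

\begin{proposition}\label{sharp}
Let $\mu=\delta_\alpha$ and $1<p=p(\alpha)<2$, and suppose that $\alpha\notin\Bc_1\cup\Bc_2$. Then there is $f\in C(\R)$, satisfying \ref{A2} for every $q$, for which \eqref{sup} has a positive decaying solution $u\in E_\rad$.
\end{proposition}

\begin{proof}
Let $\sigma=(N-2-\alpha)/(2-p)$. The inequality $(N-2)(p-1)>\alpha$ forces $N\ge3$ and is equivalent to $\sigma>N-2$. The inequality $\gamma p<N$ is equivalent to $\sigma p>N$. For $\delta>0$ let
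\[
u=\delta(1+|x|^2)^{-\sigma/2}.
\]
Since $\sigma p>N$, we have $\phi_u\le C\delta^p(1+|x|)^{\alpha-N}$, and $u\in E_\rad$. Outside a ball independent of $\delta$,
\[
\Delta u\ge c\,\delta|x|^{-\sigma-2},\qquad
\phi_uu^{p-1}\le C\delta^{2p-1}|x|^{\alpha-N-\sigma(p-1)}=C\delta^{2p-1}|x|^{-\sigma-2}.
\]
For small $\delta$, the function $g=-\Delta u+\phi_uu^{p-1}$ is therefore negative outside that ball. It is also radial and continuous, and it tends to $0$ at infinity.

As $u$ is strictly decreasing in $|x|$, the relations $f(u(x))=g(x)$ and $f(0)=0$ define a continuous function $f$ on $[0,\delta]$. Extend it to an odd continuous function on $\R$. Then $tf(t)\le0$ for small $|t|$, and $u$ solves \eqref{sup}.
\end{proof}

\end{document}
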